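\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\def\Q{\mathbb{Q}}
\def\H{\mathbb{H}}
\def\V{\mathcal{V}}
\def\I{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\chr}{char}

{\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{innercustomthm}{Theorem}
}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\title{Algebraically closed division rings that are algebraic over their centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

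\begin{document}
\maketitle

\begin{abstract}
By a theorem of Baer, a noncommutative algebraically closed division ring of finite dimension over its center is the quaternion algebra over a real closed field. We show that this fails for division rings algebraic over their centers: every locally finite division ring embeds in an infinite-dimensional locally finite one that is algebraically closed. For $F=\Q(t_1,t_2,\dotsc)$ we construct a canonical example, the unique countable locally finite division ring with center $F$ that contains all finite-dimensional division $F$-algebras. The quaternionic Nullstellensatz holds over it. We also prove that Baer's theorem does extend to locally finite division rings whose center has finite transcendence degree over a finite, algebraically closed or real closed field.
\end{abstract}

\section{Introduction}

Let $D$ be a division ring with center $F$, and let $R=D[x_1,\dotsc,x_n]$, where the variables are central. A polynomial $f=\sum c_{i_1,\dotsc,i_n}x_1^{i_1}\dotsm x_n^{i_n}$ takes the value
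$$f(a)=\sum c_{i_1,\dotsc,i_n}a_1^{i_1}\dotsm a_n^{i_n}$$
at $a\in D^n$. Given a left ideal $I\subseteq R$, write $\V(I)$ for its set of common zeros, $\V_c(I)$ for the set of zeros with pairwise commuting coordinates, and $\sqrt I$ for the intersection of the completely prime left ideals containing $I$. Write $\I(X)$ for the set of polynomials vanishing on $X\subseteq D^n$.

When $D$ is Hamilton's algebra $\H$, every left ideal satisfies
\begin{align}\label{eq:null}
\I(\V(I))=\I(\V_c(I))=\sqrt I.
\end{align}
The second equality is due to Alon and Paran \cite{AP21}. The first was proved in \cite{AP24} and \cite{GSV24}. Alon, Chapman and Paran \cite{ACP} gave it a new proof, showed that it fails over another quaternion algebra, and asked over which division rings it holds.

If (\ref{eq:null}) holds for $n=1$, then $D$ is \emph{algebraically closed}, meaning that every nonconstant polynomial in $D[x]$ has a zero in $D$. In finite dimension this leaves almost no room.

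\begin{thm}[{Niven, Jacobson, Baer; \cite{Niven}, \cite[16.14, 16.15]{Lam}}]\label{thm:baer}
A noncommutative division ring of finite dimension over its center $F$ is algebraically closed if and only if $F$ is real closed and the ring is $(-1,-1)_F$.
\end{thm}

Infinite-dimensional algebraically closed division rings do exist. Makar-Limanov \cite{ML} constructed one that contains the Weyl algebra, and Aryapoor \cite{Ar} embedded every division ring in one whose maximal left ideals in $n$ variables correspond to points. These results say nothing about algebraic extensions, which are the subject of Steinitz's theorem in the commutative case. This leads to the following question: are the quaternions the only noncommutative algebraically closed division rings that are \emph{algebraic} over their centers? We know of no other example in the literature.

We shall see that there are many others. Recall that $D$ is \emph{locally finite} if each finite subset of $D$ lies in a finite-dimensional $F$-subalgebra. Such a ring is algebraic over $F$.

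\begin{thm}\label{thm:embed}
Every locally finite division ring embeds in a locally finite division ring that is algebraically closed and has infinite dimension over its center.
\end{thm}

The proof of this theorem enlarges the center. Our second result fixes the center in advance, and gives existence and uniqueness as in Steinitz's theorem.

\begin{thm}\label{thm:closure}
Let $k$ be a countable field and $F=k(t_1,t_2,\dotsc)$. Up to $F$-isomorphism there is exactly one countable locally finite division ring $\Omega$ with center $F$ in which every finite-dimensional division $F$-algebra embeds. It has the following properties.
\begin{enumerate}
\item $\Omega$ is algebraically closed and $[\Omega:F]=\infty$. It contains an algebraic closure $\overline F$ of $F$, and it is the union of the conjugates of $\overline F$.
\item Every countable locally finite division algebra over $F$ or over $k$ embeds in $\Omega$.
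\item Consider a finite system of polynomial equations and inequations over $\Omega$ in noncommuting unknowns, with coefficients allowed between the unknowns. If it has a solution in a locally finite division ring $D'\supseteq\Omega$ in which $F$ is central, then it has a solution in $\Omega$.
\end{enumerate}
\end{thm}

Thus $\Omega$ is to $F$ what $\H$ is to $\mathbb R$, by Frobenius's theorem. The geometry of \cite{ACP} has the same outcome over these rings as over $\H$.

\begin{cor}\label{cor:null}
In characteristic $0$, the equalities (\ref{eq:null}) hold for all $n$ over the rings of Theorems \ref{thm:embed} and \ref{thm:closure}. In every positive characteristic there is also an infinite-dimensional locally finite division ring over which they hold for all $n$.
\end{cor}

These rings are Amitsur--Small rings, so Paran's recent classification of the centrally finite Amitsur--Small rings \cite{P26} does not extend to the locally finite case either.

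Finally, we show that the centers of such rings have to be large. A field is $C_m$ if every form of degree $d\geq1$ in more than $d^m$ variables over it has a nontrivial zero.

\begin{thm}\label{thm:small}
Let $D$ be an algebraically closed locally finite division ring with center $F$. Assume that $F(\sqrt{-1})$ is $C_m$ for some $m$, or that $F$ is algebraic over a global or local field. Then either $D=F$, or $F$ is real closed and $D\cong(-1,-1)_F$.
\end{thm}

\begin{cor}\label{cor:sharp}
Let $k$ be a finite field or a countable algebraically closed field, and let $T$ be a finite or countable set of variables. Then $k(T)$ is the center of a noncommutative algebraically closed locally finite division ring if and only if $T$ is infinite.
\end{cor}

The existence proofs rest on one generic construction, which we use in two ways: to adjoin a root of a central polynomial to a locally finite division ring, and to place two finite-dimensional division algebras in a third. The closest earlier work concerns the second task. Rowen and Saltman \cite{RS} proved that two centrally finite division algebras embed in a third if their centers are finitely generated over a common perfect field, and Van den Bergh and Schofield \cite{VS} built centrally finite division algebras generated by given separable field extensions. Our Proposition \ref{prop:joint} is a variant of these results, proved here because we need imperfect base fields and control of the center. The idea of computing the index of a generic algebra from dimensions of representations is Merkurjev's \cite{Mer}. The uniqueness argument is the back-and-forth method of Fra\"iss\'e, as in Hall's universal locally finite group \cite{Hall}.

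Here is the plan. Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:weights} we prove two divisibility lemmas for representations, and in Section \ref{sec:generic} we apply them to generic algebras. Theorems \ref{thm:embed} and \ref{thm:closure} are proved in Sections \ref{sec:embed} and \ref{sec:closure}, and Corollary \ref{cor:null} in Section \ref{sec:null}. Section \ref{sec:small} contains the proof of Theorem \ref{thm:small} and some open questions.

\section{Preliminaries}\label{sec:prelim}

A division algebra over a field $K$ may have a center larger than $K$. We denote the center of a ring $E$ by $Z(E)$. A finite-dimensional algebra without zero divisors is a division algebra. Hence a division algebra that is locally finite over $K$ remains a division algebra after a purely transcendental extension of $K$. For the theory of central simple algebras we refer to \cite{GS} and \cite{Pierce}.

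\begin{lemma}\label{lem:standard}
Let $D$ be a division ring with center $F$, and let $B$ be a finite-dimensional division $F$-algebra.
\begin{enumerate}
\item $D\otimes_FB$ is simple artinian. In particular it has only one simple module.
\item Any two $F$-embeddings of $B$ in $D$ are conjugate by an element of $D^*$.
\item If $B$ is a subfield of $D$, then $D$ has dimension $[B:F]$ over the centralizer of $B$.
\item If $B\subseteq D$, there is a finite set $Y\subseteq D$ such that for every $F$-subalgebra $E\subseteq D$ containing $B$ and $Y$, the multiplication map $B\otimes_FZ(E)\to E$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1 and 3 are in \cite[\S15]{Lam}. Part 2 is the Skolem--Noether theorem: the two embeddings make $D$ into two $D\otimes_FB^{\rm op}$-modules, which are isomorphic by part 1. For part 4, let $b_1,\dotsc,b_n$ be a basis of $B$. The ring $D$ is a simple $D\otimes_FD^{\rm op}$-module with endomorphism ring $F$. By the density theorem there are finitely many $u_{ij},v_{ij}\in D$ with $\sum_ju_{ij}b_lv_{ij}=\delta_{il}$. Let $Y$ consist of these elements. Applying $y\mapsto\sum_ju_{ij}yv_{ij}$ to a relation $\sum z_lb_l=0$ with $z_l\in Z(E)$ gives $z_i=0$.
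\end{proof}

Let $p$ be a prime. A field is \emph{$p$-special} if the degrees of all its finite extensions are powers of $p$. Every field has a \emph{$p$-special closure}, that is, a $p$-special algebraic extension whose finite subextensions all have degree prime to $p$ \cite[Proposition 101.16]{EKM}. A central division algebra of $p$-power degree remains a division algebra over a $p$-special closure of its center.

A $p$-special field $K$ is infinite. If $p\ne\chr K$, it is perfect and contains the $p$-th roots of unity. By the elementary theory of $p$-groups, a finite separable extension of $K$ is a tower of cyclic extensions of degree $p$. Consequently every nontrivial finite extension of $K$ contains a normal extension of $K$ of degree $p$.

\begin{lemma}\label{lem:criterion}
A locally finite division ring $D$ with center $F$ is algebraically closed if and only if every irreducible polynomial in $F[x]$ has a root in $D$.
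\end{lemma}

\begin{proof}
Only sufficiency needs proof. Let $f\in D[x]$ be nonconstant, with coefficients in a finite-dimensional subalgebra $D_0$. Since $D_0[x]/D_0[x]f$ is finite-dimensional over $F$, the left ideal $D[x]f$ contains a nonzero element of $F[x]$. So a simple quotient $M$ of $D[x]/D[x]f$ is annihilated by an irreducible $g\in F[x]$. Let $a\in D$ be a root of $g$. If $x$ acts on $D$ as right multiplication by $a$, then $D$ is a simple module over $D[x]/(g)$. By Lemma \ref{lem:standard}(1), $\dim_DM=1$. The image $e\in M$ of $1$ therefore satisfies $xe=be$ for some $b\in D$. Then $0=fe=f(b)e$, so $f(b)=0$.
\end{proof}

The condition in the lemma is left-right symmetric, so it does not matter on which side the coefficients are written.

\section{Representations of a given weight}\label{sec:weights}

For a finite-dimensional $K$-algebra $\Lambda$, let $\GL_1(\Lambda)$ be its group of units, viewed as an algebraic group over $K$. It is open in an affine space, so its $K$-points are dense when $K$ is infinite. All representations are rational and finite-dimensional. A representation has \emph{weight} $w\in\mathbb Z$ if the scalars $t\in\mathbb G_m\subseteq\GL_1(\Lambda)$ act as $t^w$.

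\begin{lemma}\label{lem:weight}
Let $p$ be a prime, and suppose that $p^s$ divides the $K$-dimension of every finite-dimensional $\Lambda$-module. If $M$ is a representation of $H=\GL_1(\Lambda)$ whose weight $w$ is prime to $p$, then $p^s$ divides $\dim_KM$.
\end{lemma}

\begin{proof}
We use induction on $s$, for all $K$ and $\Lambda$ at once. The case $s=0$ is trivial. Let $\rho$ denote the action on $M$.
\begin{enumerate}[\emph{Step }1.]
\item \emph{Reductions.} A finite-dimensional module over the scalar extension of $\Lambda$ to a $p$-special closure of $K$ is defined over a finite extension of degree prime to $p$. Its dimension is therefore divisible by $p^s$. So we may assume that $K$ is $p$-special. Passing to composition factors, we may assume that $M$ is irreducible.

If $J$ is the radical of $\Lambda$, the normal unipotent subgroup $1+J$ acts trivially on $M$. So we may assume that $\Lambda=\prod\Lambda_i$ with each $\Lambda_i$ simple. The scalars of $\Lambda_i$ act on $M$ with some weight $w_i$, and $\sum w_i=w$. One of the $w_i$ is prime to $p$. Restricting to that factor and passing to composition factors again, we may assume that $\Lambda$ is simple and $M$ is irreducible.

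\item \emph{The case $Z(\Lambda)\neq K$.} Choose a normal extension $K_1=K(a)\subseteq Z(\Lambda)$ of degree $p$, and let $f$ be the minimal polynomial of $a$. Let $Z$ be the center of the division algebra $\End_H(M)$. The element $t-a$ is a central unit of $\Lambda\otimes K[t,1/f(t)]$. Hence $\rho(t-a)$ commutes with both $H$ and $\End_H(M)$, and it is a unit of $Z[t,1/f(t)]$. We have
\begin{align}\label{eq:degree}
\rho(t-a)=t^w\rho(1-a/t),
\end{align}
and the last factor is regular at $t=\infty$, with value $1$. So this unit has degree $w$ in $t$.

If $f$ were irreducible over $Z$, the unit would be a constant times a power of $f$, and $p$ would divide $w$. Hence $f$ is reducible over $Z$. As $K_1/K$ is normal of prime degree, $K_1$ embeds in $Z$. This makes $M$ a $K_1$-space on which $H$ acts linearly, that is, a representation of weight $w$ of the $K_1$-group $\GL_1(\Lambda\otimes_KK_1)$. The $K_1$-dimension of every finite-dimensional $\Lambda\otimes_KK_1$-module is divisible by $p^{s-1}$. By induction, $p^{s-1}$ divides $\dim_{K_1}M=\frac1p\dim_KM$.

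\item \emph{The case $Z(\Lambda)=K$.} This is the computation of a Tits algebra \cite{Tits}. Let $\Lambda$ have degree $e$ and index $i$. Its simple module has dimension $ei$, so $p^s\mid ei$. Choose a finite Galois splitting field $K'/K$ and identify $\Lambda\otimes K'$ with $M_e(K')$. An element $\sigma$ of the Galois group acts on $\Lambda\otimes K'$ by $b\mapsto g_\sigma\sigma(b)g_\sigma^{-1}$ for some $g_\sigma\in\GL_e(K')$, where $\sigma(b)$ is computed entrywise. We have $g_\sigma\sigma(g_\tau)=c(\sigma,\tau)g_{\sigma\tau}$, where $c$ is a $2$-cocycle representing the Brauer class of $\Lambda$ or its inverse.

On $M\otimes K'$ define the $\sigma$-semilinear map $u_\sigma=\rho(g_\sigma)^{-1}(1\otimes\sigma)$. Then
$$u_\sigma\rho(b)=\rho(\sigma(b))u_\sigma,\qquad u_\sigma u_\tau=c(\sigma,\tau)^{-w}u_{\sigma\tau}.$$
By the first identity, $u_\sigma$ preserves each weight space $M_\mu$ of the diagonal torus, where $\mu\in\mathbb Z^e$. By the second, $M_\mu$ is a module over the crossed product defined by $c^{-w}$. This crossed product has index $i$, because $i$ is a power of $p$ and $p\nmid w$. Hence $i\mid\dim_{K'}M_\mu$.

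The vector $\sum_\mu(\dim_{K'}M_\mu)\mu$ is invariant under permutations of the coordinates. So it equals $(q,\dotsc,q)$ with $i\mid q$. Adding its coordinates gives $w\dim_KM=eq$. Thus $ei\mid w\dim_KM$, and $p^s\mid\dim_KM$. \qedhere
\end{enumerate}
\end{proof}

The second lemma treats two special groups, but allows coefficients.

\begin{lemma}\label{lem:coeff}
Let $C$ be a finite-dimensional division $K$-algebra, let $m\geq1$, and let $M$ be a finite-dimensional right $C$-space with a $C$-linear representation of $\GL_1(\Lambda)$ of weight $w$. Then $m\mid w\dim_CM$ in each of the following cases:
\begin{enumerate}
\item $\Lambda=M_m(K)$.
\item $\Lambda=K(a)$ is a field, and $m$ divides the $C$-dimension of every finite-dimensional right $C\otimes_K\Lambda$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
In case 1 the weight spaces $M_\mu$ of the diagonal torus are $C$-subspaces. The $m$ coordinates of $\sum_\mu(\dim_CM_\mu)\mu$ are equal, and their sum is $w\dim_CM$.

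In case 2 let $f$ be the minimal polynomial of $a$. The hypothesis, applied to $C\otimes_K\Lambda$ itself, gives $m\mid\deg f$. For large $j$, the element $P=f(t)^j\rho(t-a)$ is a polynomial in $t$ with coefficients in $\End_C(M)$. By (\ref{eq:degree}) it is monic of degree $w+j\deg f$. So the cokernel $Q$ of $P$ on $M[t]$ has $C$-dimension $(w+j\deg f)\dim_CM$. As $P$ is invertible over $K[t,1/f]$, a power of $f$ annihilates $Q$. The quotients $f^lQ/f^{l+1}Q$ are modules over $C[t]/(f)=C\otimes_K\Lambda$. Hence $m\mid\dim_CQ$, and the claim follows.
\end{proof}

\section{Generic algebras}\label{sec:generic}

Let $K$ be an infinite field. Let $V$ and $U$ be nonzero finite-dimensional $K$-spaces, put $m=\dim V$, and fix subalgebras $\Lambda_1\subseteq\End(V)$ and $\Lambda_2\subseteq\End(U)$. The group $G=\Lambda_1^*\times\Lambda_2^*$ acts on $V$ through its first factor, and on
$$X=\Hom(V,U)\oplus\End(V)\oplus\End(V)\oplus K$$
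by
$$(g_1,g_2)\cdot(x,y_1,y_2,h)=(g_2xg_1^{-1},\ g_1y_1g_1^{-1},\ g_1y_2g_1^{-1},\ h).$$
Let $S=\bigoplus S_d$ be the ring of polynomial functions on $X$, and let $\cL\subseteq K(X)$ be the field of homogeneous rational functions of degree $0$. Put
$$L=\cL^G,\qquad E=(\End(V)\otimes_K\cL)^G.$$
Thus $E$ consists of the $G$-equivariant rational maps $X\dashrightarrow\End(V)$ of degree $0$.

\begin{lemma}\label{lem:csa}
The field $L$ is finitely generated over $K$, and $E$ is a central simple $L$-algebra of degree $m$.
\end{lemma}

\begin{proof}
The first claim holds because $L\subseteq K(X)$. The map $E\otimes_L\cL\to\End(V)\otimes_K\cL$ is injective. Indeed, a shortest $\cL$-linear relation among elements of $E$, normalized to have one coefficient equal to $1$, is fixed by $G$ and so has coefficients in $L$. The image contains the generic matrices $y_1/h$ and $y_2/h$, which generate $\End(V)\otimes_K\cL$ over $\cL$. Hence the map is an isomorphism.
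\end{proof}

\begin{prop}\label{prop:division}
Let $C$ be a finite-dimensional division $K$-algebra. Suppose that $m\mid\dim_CM$ for every right $C$-space $M$ with a $C$-linear representation of $\GL_1(\Lambda_1)\times\GL_1(\Lambda_2)$ in which the two factors have weights adding up to $1$. Then $C\otimes_KE$ is a division algebra.
\end{prop}

\begin{proof}
Let $W=V\otimes_KC$, a right $C$-space of dimension $m$, so that $\End_C(W)=C\otimes_K\End(V)$. An element $\varphi\in C\otimes_KE$ acts on $W\otimes_KK(X)$. Let $\kappa$ be the dimension of its kernel over the division algebra $C\otimes_KK(X)$. It suffices to prove that $m\mid\kappa$. For then each nonzero $\varphi$ is injective, and $C\otimes_KE$ has no zero divisors.

Consider $N=\{\psi\in W\otimes_KS\mid\varphi\psi=0\}$. Since $\varphi$ is equivariant of degree $0$, this is a graded $G$-stable $C\otimes S$-submodule. The group acts on polynomial maps $\psi\colon X\to W$ by $(g\psi)(\xi)=g_1\psi(g^{-1}\xi)$. On the maps of degree $j$ in $x$, the two factors of $G$ have weights $1+j$ and $-j$. So each $N_d$ is a direct sum of representations of the kind in the hypothesis, and
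$$m\mid\dim_CN_d\quad\text{for all }d.$$
The finitely generated graded $S$-module $N$ has rank $[C:K]\kappa$. Let $\nu=\dim X$. By Hilbert's theorem, for large $d$ the function $d\mapsto\dim_CN_d$ is a polynomial of degree at most $\nu-1$, whose $(\nu-1)$-st difference is $\kappa$. Thus $\kappa$ is an integer combination of the numbers $\dim_CN_d$, and $m\mid\kappa$.
\end{proof}

Our first application adjoins a root to an algebra of arbitrary dimension.

\begin{prop}\label{prop:root}
Let $A$ be a locally finite division ring with infinite center $K$. Let $f\in K[t]$ be irreducible, and let $m$ be the $A$-dimension of the simple right $A[t]/(f)$-module. There are a field extension $L/K$ and a central simple $L$-algebra $E$ of degree $m$ such that $A\otimes_KE$ is a locally finite division ring with center $L$ which contains a root of $f$.
\end{prop}

\begin{proof}
Write $K[t]/(f)=K(a)$. Choose an $A$-basis of the simple right $A\otimes_KK(a)$-module. The entries of the matrix of $a$ in this basis lie in a finite-dimensional subalgebra $A_0\subseteq A$. Let $U$ be the $A_0$-span of the basis. It has dimension $m$ over $A_0$, and $K(a)$ acts on it $A_0$-linearly. Apply the construction above with $V=K^m$, $\Lambda_1=\End(V)$ and $\Lambda_2=K(a)$.

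Let $C\subseteq A$ be any finite-dimensional subalgebra. If $Q$ is a right $C\otimes K(a)$-module, then $Q\otimes_CA$ is a right $A\otimes K(a)$-module whose $A$-dimension is $\dim_CQ$. By Lemma \ref{lem:standard}(1) this dimension, if finite, is divisible by $m$. So both cases of Lemma \ref{lem:coeff} apply. If $M$ has weights $w_1,w_2$ with $w_1+w_2=1$, then $m$ divides $w_1\dim_CM$ and $w_2\dim_CM$, hence also $\dim_CM$. By Proposition \ref{prop:division}, $C\otimes_KE$ is a division algebra. The union $A\otimes_KE$ of these algebras is a locally finite division ring, and its center is $Z(A)\otimes_KZ(E)=L$.

Each $x\in\Hom_K(V,U)$ extends to an $A_0$-linear map $\tilde x\colon V\otimes A_0\to U$, which is invertible for generic $x$. The rule $x\mapsto\tilde x^{-1}a\tilde x$ is a rational map of degree $0$ with values in $\End_{A_0}(V\otimes A_0)=A_0\otimes\End(V)$. It is equivariant because $\Lambda_2$ is commutative. So it is an element of $A_0\otimes_KE$, and it is a root of $f$.
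\end{proof}

The second application is the variant of the Rowen--Saltman theorem mentioned in the introduction.

\begin{prop}\label{prop:joint}
Let $A$ and $B$ be finite-dimensional division algebras over an infinite field $K$, and let $m=[A:K][B:K]$. There are a finitely generated field extension $L/K$ and a central division $L$-algebra $E$ of degree $m$ containing $A\otimes_KL$ and $B\otimes_KL$.
\end{prop}

\begin{proof}
Let $V$ be a left $A$-module and $U$ a left $B$-module, both of dimension $m$ over $K$. Take $\Lambda_1=\End_A(V)$ and $\Lambda_2=\End_B(U)$. These are simple algebras with simple modules $V$ and $U$. So all their finite-dimensional modules have dimension divisible by $m$.

Let $M$ be a representation with weights $w_1+w_2=1$, and let $p^s$ be a prime power dividing $m$. One of $w_1,w_2$ is prime to $p$, so $p^s\mid\dim_KM$ by Lemma \ref{lem:weight}. Hence $m\mid\dim_KM$, and Proposition \ref{prop:division} with $C=K$ shows that $E$ is a division algebra.

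The constant maps with values in $A\subseteq\End(V)$ belong to $E$, and so do the maps $x\mapsto x^{-1}bx$ for $b\in B$. A $K$-basis of $A$ or of $B$ gives in this way elements that are linearly independent over $\cL$. Therefore $A\otimes_KL$ and $B\otimes_KL$ embed in $E$.
\end{proof}

\section{Algebraically closed extensions}\label{sec:embed}

\begin{customthm}{\ref{thm:embed}}
Every locally finite division ring embeds in a locally finite division ring that is algebraically closed and has infinite dimension over its center.
\end{customthm}

\begin{proof}
Call an inclusion $A\subseteq A'$ of locally finite division rings \emph{central} if $Z(A)\subseteq Z(A')$. The inclusions given by Proposition \ref{prop:root} are central. The union of a chain of central inclusions is a division ring whose center is the union of the centers, and it is again locally finite.

Let $A$ be locally finite with center $F$. The ring $A\otimes_FF(u)$, with $u$ a variable, has infinite center. It stays a division ring after $u^{1/3}$ is adjoined to the center. So Proposition \ref{prop:root}, applied to it and to $t^3-u$, has $m=3$. We obtain a central inclusion $A\subseteq A_0$, where $A_0$ contains a central simple $Z(A_0)$-algebra of degree $3$.

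Suppose that $A_i$ has been constructed. Well-order the nonconstant polynomials over $Z(A_i)$ and treat them in turn. At each step apply Proposition \ref{prop:root} to an irreducible factor of the polynomial over the current center, and at limit steps take unions. The result is a central inclusion $A_i\subseteq A_{i+1}$ such that every nonconstant polynomial over $Z(A_i)$ has a root in $A_{i+1}$.

Let $D=\bigcup_iA_i$. It is locally finite, and every nonconstant polynomial over its center has a root in it. By Lemma \ref{lem:criterion}, $D$ is algebraically closed. It contains a central simple $Z(D)$-algebra of degree $3$, so it is neither a field nor a quaternion algebra. By Theorem \ref{thm:baer}, its dimension over its center is infinite.
\end{proof}

\section{The skew closure}\label{sec:closure}

\begin{defi}
A skew closure of a countable field $F$ is a countable locally finite division ring with center $F$ in which every finite-dimensional division $F$-algebra embeds over $F$.
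\end{defi}

An algebraically closed field is its own skew closure, and the skew closure of a real closed field is its quaternion algebra. In general we have the following criterion.

\begin{prop}\label{prop:fraisse}
A countable field $F$ has a skew closure if and only if it satisfies:
\begin{itemize}
\item[$(*)$] Any two finite-dimensional division $F$-algebras $A,B$ embed in a finite-dimensional division $F$-algebra $E$ in such a way that $A\cap Z(E)=F$.
\end{itemize}
In this case the skew closure $\Omega$ is unique up to $F$-isomorphism, and every countable locally finite division algebra over $F$ embeds in it. Moreover, if $A\subseteq A'$ are finite-dimensional division $F$-algebras, then every $F$-embedding $A\to\Omega$ extends to $A'$.
\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{lem:standard}(4). Assume $(*)$, and list the finite-dimensional division $F$-algebras, up to isomorphism, as $B_1,B_2,\dotsc$. Put $E_0=F$, and choose $E_i$ containing $E_{i-1}$ and $B_i$ with $E_{i-1}\cap Z(E_i)=F$. The union of the $E_i$ is countable and locally finite, and has center $F$. So it is a skew closure.

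Now let $\Omega$ be any skew closure. To extend an embedding of $A$ to $A'$, take any embedding of $A'$ and conjugate it, using Lemma \ref{lem:standard}(2). A countable locally finite algebra is the union of a sequence of finite-dimensional subalgebras, so repeated extension embeds it in $\Omega$. Given two skew closures, we extend an isomorphism between finite-dimensional subalgebras alternately in the two directions, so as to exhaust both. In the limit we obtain an $F$-isomorphism.
\end{proof}

Let $k$ be a countable field. We verify $(*)$ for two kinds of fields:
\begin{enumerate}[(a)]
\item $F=k(t_1,t_2,\dotsc)$;
\item $F$ is an $\ell$-special closure of $k(t_1,t_2,\dotsc)$, for a prime $\ell$.
\end{enumerate}
The second kind will give perfect centers in positive characteristic. Call a subfield $K\subseteq F$ \emph{small} if it is a finite extension of $k(t_1,\dotsc,t_r)$ for some $r\geq1$. Every finite subset of $F$ lies in a small subfield. Proposition \ref{prop:joint} introduces new transcendentals, and the next lemma absorbs them in the unused variables.

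\begin{lemma}\label{lem:absorb}
Let $K\subseteq F$ be small, let $L/K$ be a finitely generated field extension, and let $E_0$ be a finite-dimensional central division $L$-algebra. In case (b) assume that its degree is a power of $\ell$. Then there are a finite extension $L'/F$ and a $K$-embedding $L\to L'$ such that $E_0\otimes_LL'$ is a division algebra.
\end{lemma}

\begin{proof}
Let $K$ be finite over $k(t_1,\dotsc,t_r)$. The variables $t_{r+1},t_{r+2},\dotsc$ are algebraically independent over $K$. Identify a transcendence basis of $L/K$ with $t_{r+1},\dotsc,t_{r+q}$, and let $L_1=L(t_{r+q+1},t_{r+q+2},\dotsc)$ be the purely transcendental extension of $L$ in the remaining variables. Then $E_0\otimes_LL_1$ is a division algebra, and $L_1$ is finite over $K_1=K(t_{r+1},t_{r+2},\dotsc)$. In case (a) we have $K_1=F$, and we take $L'=L_1$.

In case (b) let $L_2$ be an $\ell$-special closure of $L_1$. Then $E_0\otimes_LL_2$ is a division algebra. A finite subextension $K_2$ of $F/K_1$ has degree prime to $\ell$. So $K_2\otimes_{K_1}L_2$ has a residue field of degree prime to $\ell$ over $L_2$, and this degree must be $1$. Thus every such $K_2$ embeds in $L_2$ over $K_1$, in finitely many ways. By compactness so does $F$. Take $L'$ to be the compositum of $L_1$ and $F$ in $L_2$.
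\end{proof}

\begin{prop}\label{prop:exists}
The fields of types (a) and (b) have skew closures. These are algebraically closed and have infinite dimension over $F$.
\end{prop}

\begin{proof}
Let $A,B$ be as in $(*)$. Choose a small subfield $K$ containing their structure constants. Then $A=A_0\otimes_KF$ and $B=B_0\otimes_KF$, where $A_0$ and $B_0$ are division $K$-algebras. Proposition \ref{prop:joint} gives a central division $L$-algebra $E_0$ of degree $[A:F][B:F]$ containing $A_0\otimes_KL$ and $B_0\otimes_KL$. In case (b) this degree is a power of $\ell$, since the dimension of a division algebra is determined by the degrees of its center and of a maximal subfield.

Take $L'$ from Lemma \ref{lem:absorb} and put $E=E_0\otimes_LL'$. This is a finite-dimensional division $F$-algebra with center $L'$. It contains $A_0\otimes_KL'=A\otimes_FL'$, and likewise $B\otimes_FL'$. In particular $A\cap L'=F$, which proves $(*)$.

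The skew closure contains every finite field extension of $F$, so it is algebraically closed by Lemma \ref{lem:criterion}. Its dimension is infinite because the polynomials $x^{\ell^j}-t_1$ are irreducible over $F$ for all $j$ (in case (a), for any prime $\ell$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Existence, uniqueness and part 2 follow from Propositions \ref{prop:fraisse} and \ref{prop:exists}. For an algebra over $k$, first extend scalars to $F$. In particular $\overline F$ embeds in $\Omega$. Each $a\in\Omega$ is conjugate into $\overline F$, by Lemma \ref{lem:standard}(2) applied to $F(a)$. Together with Proposition \ref{prop:exists} this gives part 1.

For part 3, let $A\subseteq\Omega$ be a finite-dimensional subalgebra containing the coefficients of the system. Write $A=A_0\otimes_KF$, with $K$ small and the coefficients in $A_0$. The algebra $A_0$ and a solution in $D'$ lie in a finite-dimensional $Z(D')$-subalgebra of $D'$. Choose a basis of it, and adjoin to $K$ the structure constants, the coordinates of the solution, and the coordinates of a basis of $A_0$. The span of the chosen basis over this field is a division algebra $E_0$ containing $A_0$ and the solution. It is finite-dimensional over its center $L$, which is finitely generated over $K$.

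By Lemma \ref{lem:absorb}, $E_0$ embeds over $K$ in a finite-dimensional division $F$-algebra $E$. The inclusion $A_0\subseteq E$ extends to an $F$-embedding of $A$, and the system has a solution in $E$. By Proposition \ref{prop:fraisse} there is an embedding $E\to\Omega$ which is the identity on $A$. It carries this solution to a solution in $\Omega$.
\end{proof}

\section{The Nullstellensatz}\label{sec:null}

A proper left ideal $P\subseteq R$ is \emph{completely prime} \cite{Reyes} if $fg\in P$ and $Pg\subseteq P$ imply $f\in P$ or $g\in P$. Maximal left ideals are completely prime, by Schur's lemma.

If $a\in D^n$ has commuting coordinates, then $D$ is a simple $R$-module on which $x_i$ acts as right multiplication by $a_i$, and $f\cdot1=f(a)$. So $\fm_a=\{f\mid f(a)=0\}$ is a maximal left ideal. Conversely, suppose that $\fm$ is a left ideal with $\dim_DR/\fm=1$. Then $x_i\equiv a_i$ modulo $\fm$ for some $a_i\in D$. The $a_i$ commute because the $x_i$ do, and $\fm=\fm_a$.

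The following proposition reduces to the commutative Nullstellensatz in a standard way. See \cite{Ar} for the general theory of the ideals $\fm_a$, and \cite{CS} for polynomial rings over finite-dimensional algebras.

\begin{prop}\label{prop:null}
Let $D$ be a locally finite division ring that contains a copy of every finite field extension of its center $F$. Then every maximal left ideal of $R$ has the form $\fm_a$, and $\I(\V_c(I))=\sqrt I$ for every left ideal $I$. If $F$ is perfect, then (\ref{eq:null}) holds.
\end{prop}

\begin{proof}
Write $Z=F[x_1,\dotsc,x_n]$.
\begin{enumerate}[\emph{Step }1.]
\item Let $\fn$ be a maximal ideal of $Z$. The field $Z/\fn$ is finite over $F$, so it embeds in $D$. Hence the simple artinian ring $R/\fn R=D\otimes_FZ/\fn$ has a module of dimension $1$ over $D$, and this is its only simple module. It follows that every left ideal of $R$ containing $\fn$ is an intersection of ideals $\fm_a$. The same holds for left ideals containing a finite intersection of maximal ideals of $Z$, since the corresponding quotient of $R$ is a product of such rings.

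\item Let $P$ be completely prime and $f\notin P$. Applying the definition with $g\in Z$, we see that $B=Z/(P\cap Z)$ is a domain and that $R/P$ is torsion-free over $B$. As $R$ is noetherian, there is a finite-dimensional subalgebra $D_0\subseteq D$ such that $R_0=D_0[x_1,\dotsc,x_n]$ contains $f$ and generators of $P$. Put $P_0=P\cap R_0$.

The $B$-module $R_0/P_0$ is finitely generated and torsion-free, so some linear map to $B$ is nonzero on the class of $f$. The maximal ideals of the affine domain $B$ intersect in $0$. Hence $f\notin P_0+\fn R_0$ for some maximal ideal $\fn$ of $Z$. Since $R$ is a free right $R_0$-module with a basis containing $1$, we get $f\notin R(P_0+\fn R_0)=P+\fn R$. By Step 1, some $\fm_a$ contains $P$ but not $f$.

Thus every completely prime left ideal is an intersection of ideals $\fm_a$. This proves the first two assertions.

\item Assume that $F$ is perfect. Let $v\in\V(I)$, and let $f$ vanish on $\V_c(I)$. The set
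$$J=\{g\in R\mid (hg)(v)=0\text{ for all }h\in R\}$$
is a left ideal containing $I$. Let $\mu_i\in F[t]$ be the minimal polynomial of $v_i$. For a monomial $h$, the value of $h\mu_i(x_i)$ at $v$ is a product having $\mu_i(v_i)=0$ as a factor. So $\mu_i(x_i)\in J$. The $\mu_i$ are separable, hence $\mu_1(x_1),\dotsc,\mu_n(x_n)$ generate a finite intersection of maximal ideals of $Z$. By Step 1, $J$ is an intersection of ideals $\fm_a$, and these points $a$ lie in $\V_c(I)$. Therefore $f\in J$, and $f(v)=0$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:null}]
In characteristic $0$ every finite extension of the center is simple, so it embeds in an algebraically closed $D$, and Proposition \ref{prop:null} applies. In characteristic $p>0$, take the skew closure of a field of type (b) with $k=\mathbb F_p$ and $\ell\ne p$. Its center is perfect.
\end{proof}

By the first assertion of Proposition \ref{prop:null} and \cite[Proposition 3.1]{P24}, all these rings are Amitsur--Small: a maximal left ideal of $D[x_1,\dotsc,x_n]$ meets each $D[x_1,\dotsc,x_j]$ in a maximal left ideal.

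\section{Small centers}\label{sec:small}

We first show that an infinite-dimensional example produces long tensor products of cyclic algebras of one prime degree.

\begin{prop}\label{prop:tensor}
Let $D$ be an algebraically closed locally finite division ring of infinite dimension over its center $F$. There is a prime $p$ with the following property. For every $r$ there is a $p$-special algebraic extension $L$ of $F(\sqrt{-1})$ over which some tensor product of $r$ cyclic algebras of degree $p$ is a division algebra.
\end{prop}

\begin{proof}
Every finite simple extension of $F$ embeds in $D$.
\begin{enumerate}[\emph{Step }1.]
\item There is a prime $p$ such that $F$ has finite simple extensions of degree divisible by arbitrarily high powers of $p$. If $F$ is imperfect, take $p=\chr F$ and the fields $F(c^{1/p^j})$ with $c\notin F^p$.

Let $F$ be perfect, and suppose that there is no such prime. Then all Sylow subgroups of the absolute Galois group of $F$ are finite. By the Artin--Schreier theorem, $[\overline F:F]\leq2$. So $\overline F$ embeds in $D$. Its centralizer is an algebraic division algebra over $\overline F$, hence equals $\overline F$. Lemma \ref{lem:standard}(3) now gives $[D:F]\leq4$, a contradiction.

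\item Every finite-dimensional subalgebra $E\subseteq D$ lies in a finite-dimensional subalgebra $E'$ whose degree is divisible by any prescribed power $p^j$. Indeed, choose a subfield $K\subseteq D$, finite over $F$, with $p^j\mid[K:F]$. Let $E'$ be generated by $E$, $K$ and the set $Y$ given by Lemma \ref{lem:standard}(4) for $K$. Then $KZ(E')$ has degree $[K:F]$ over $Z(E')$, and this divides $\deg E'$.

\item For every $r$, the ring $D$ contains a finite extension $F_r$ of $F(\sqrt{-1})$ and an algebra $E=A_1\otimes_{F_r}\dotsb\otimes_{F_r}A_r$, where each $A_i$ is central over $F_r$ of degree divisible by $p$. For $r=0$ take $E=F_0=F(\sqrt{-1})$.

Given $E$, apply Step 2 with $p^j>[F_r:F]\deg E$. Put $Z'=Z(E')$ and $F_{r+1}=F_rZ'$. The centralizer of $F_{r+1}$ in $E'$ is central over $F_{r+1}$, of degree $\deg E'/[F_{r+1}:Z']$. It contains the central simple algebra $E\otimes_{F_r}F_{r+1}$. So it equals $(E\otimes_{F_r}F_{r+1})\otimes_{F_{r+1}}A_{r+1}$ for some central $A_{r+1}$. Since $[F_{r+1}:Z']\leq[F_r:F]$, the choice of $j$ gives $p\mid\deg A_{r+1}$.

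\item Replace each $A_i$ by its $p$-primary component, and extend scalars to a $p$-special closure $P$ of $F_r$. We obtain a division algebra $A_1'\otimes_P\dotsb\otimes_PA_r'$ with nontrivial factors. A separable maximal subfield of $A_i'$ is cyclic of degree $p$ over some intermediate field $L_i\supseteq P$. The centralizer $C_i$ of $L_i$ in $A_i'$ is then a cyclic $L_i$-algebra of degree $p$. The commutative subalgebra $L=L_1\otimes_P\dotsb\otimes_PL_r$ is a field, and it is $p$-special. Its centralizer is a division algebra, and it is the tensor product over $L$ of the algebras $C_i\otimes_{L_i}L$. \qedhere
\end{enumerate}
\end{proof}

The passage from cyclic algebras to forms in the next proof uses Kummer subspaces, as in Matzri's work on symbol length \cite{Mat}.

\begin{proof}[Proof of Theorem \ref{thm:small}]
By Theorem \ref{thm:baer}, it suffices to show that $[D:F]<\infty$. Suppose otherwise, and take $p$, $r$ and $L$ as in Proposition \ref{prop:tensor}.

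Assume first that $F$ is algebraic over a global or local field, and let $r=2$. The tensor product descends to a tensor product of two algebras of degree $p$ over a finite extension of that field. It has index $p^2$ and exponent $p$. This is impossible, since index and exponent agree over global and local fields \cite[Chapters 17, 18]{Pierce}.

Now assume that $F(\sqrt{-1})$ is $C_m$, and let $r>p^m$. The algebraic extension $L$ is also $C_m$ \cite[Chapter 5]{Pfister}. If $p\neq\chr L$, then $L$ contains a primitive $p$-th root of unity $\zeta$. The $i$-th cyclic factor has generators $u_i,v_i$ with $u_i^p,v_i^p\in L^*$ and $v_iu_i=\zeta u_iv_i$. Put $z_i=v_1\dotsm v_{i-1}u_i$, so that $z_jz_i=\zeta z_iz_j$ for $i<j$. If $p=\chr L$, let $z_i$ be a noncentral element of the $i$-th factor with $z_i^p\in L^*$, which exists because the factor is cyclic. These $z_i$ commute.

In both cases $z_1,\dotsc,z_r$ are linearly independent over $L$, their $p$-th powers lie in $L$, and
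$$\Big(\sum c_iz_i\Big)^p=\sum c_i^pz_i^p\qquad\text{for all }c_1,\dotsc,c_r\in L.$$
The right side is a form of degree $p$ in $r>p^m$ variables, so it has a nontrivial zero. This gives a nonzero nilpotent element of a division algebra, a contradiction.
\end{proof}

A field of finite transcendence degree over a finite or algebraically closed field is $C_m$ for some $m$, by the theorems of Chevalley, Tsen and Lang \cite[Chapter 5]{Pfister}. So Theorem \ref{thm:small} covers these fields, as well as those of finite transcendence degree over a real closed field. In Corollary \ref{cor:sharp} the field $k(T)$ is never real closed. The corollary therefore follows from Theorems \ref{thm:closure} and \ref{thm:small}.

We have not determined whether $\Q(t_1,\dotsc,t_n)$, with $1\leq n<\infty$, can be the center of an algebraically closed locally finite division ring. By Proposition \ref{prop:tensor}, such a ring would yield division algebras of a fixed prime exponent and unbounded index over the finite extensions of this field, contrary to the expected period-index bounds \cite[\S4]{ABGV}. Also, Theorem \ref{thm:small} uses local finiteness, and algebraic division rings that are not locally finite have recently been constructed \cite{OAI}. We leave open whether one of them can be algebraically closed and have center $\Q$.

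\end{document}
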